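\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf On the ${\cal U}_q[osp(1|2)]$ Temperley-Lieb model\\
with arbitrary boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ${\cal U}_q[osp(1|2)]$ Temperley-Lieb chain, and its analogues
of any local dimension $n\ge3$, with boundary fields that need not come from
the reflection equation. The characteristic polynomial of the Hamiltonian is
factorized into explicit blocks with Chebyshev multiplicities. In the
Hermitian regime we prove that the energy gap is a root of a one-particle
Bethe equation, for every pair of fields and every length $L\ge5$. The
first-order splitting of the exponentially degenerate ground level by a field
at one end is given by a complete set of nested Bethe equations. If a field
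has three distinct eigenvalues then, for almost every weak coupling, the
levels inside the bulk gap have uncountably many limit points as
$L\to\infty$.
\end{abstract}

\section{Introduction}

The exact treatment of an open spin chain normally requires its boundary terms
to come from solutions of the reflection equation \cite{SKLYANIN}. For
Temperley-Lieb chains these $K$ matrices are known, and the boundary terms they
produce obey a quadratic equation \cite{AKR}. A generic field acting on the
end of a spin-1 chain has three distinct eigenvalues, so it falls outside this
framework.

Ribeiro and Lima-Santos \cite{RIBEIRO} applied the coordinate Bethe ansatz to
the spin-1 chain with diagonal integrable boundaries. Lima-Santos \cite{LIMA}
then obtained $K$ matrices for the graded ${\cal U}_q[osp(1|2)]$ model and
Bethe equations for its diagonal boundaries. Both papers left the spectral
multiplicities open. For free ends the multiplicities are well understood
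\cite{READ,KLUMPER,NEPO}. For fields with two eigenvalues the relevant algebras
are the blob algebra \cite{BLOB} and the two-boundary Temperley-Lieb algebra
\cite{GN}. Bethe equations for these algebras are given in \cite{GP,CGJS}, and
the eigenvalue amplitudes of the corresponding loop models were found by
Jacobsen and Saleur \cite{JS}.

Much less is known for other fields. Han, Chen and Lake \cite{HAN} showed that
the $SU(n)$ chain keeps exponentially many simple eigenstates in the presence
of arbitrary one-site impurities at its ends. The exact ferromagnetic gap is
known for the quantum group invariant chains, by the work of Koma and
Nachtergaele \cite{KOMA} and, for higher spin, of Ferydouni and Nachtergaele
\cite{FN}.

Our aim is to remove the integrability assumption on the boundaries. For all
$q$ and all fields we decompose the whole spectrum into blocks and find their
multiplicities (Theorem~1). In the Hermitian regime we obtain the exact gap and
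the degeneracies of the two lowest levels (Theorem~2). We then solve the
first-order splitting of the bulk ground level by nested Bethe equations and
prove that they are complete (Theorem~3). Their roots locate all levels inside
the bulk gap at small finite fields, uniformly in $L$ (Theorem~4). They also
show that a third boundary eigenvalue produces an uncountable limiting spectrum
(Theorem~5).

Section 2 introduces the Temperley-Lieb operator. In Section 3 we define the
chain and derive the multiplicities. Section 4 treats the one-particle states
and the gap, and Section 5 the nested Bethe ansatz. Section 6 lists what remains
open.

\section{Temperley-Lieb operator}

Let $V=\mathbb C^n$ with $n\ge3$, put $\bar\sigma=n+1-\sigma$, and fix non-zero
numbers $w_1,\dots,w_n$. We define
\begin{equation}
|\omega\rangle=\sum_\sigma w_\sigma|\sigma,\bar\sigma\rangle,\qquad
\langle\tilde\omega|=\sum_\sigma w_{\bar\sigma}^{-1}\langle\sigma,\bar\sigma|,
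\qquad U=|\omega\rangle\langle\tilde\omega| ,
\end{equation}
and $M={\rm diag}(w_\sigma/w_{\bar\sigma})$, $\delta=\tr M=\tr M^{-1}$. The
${\cal U}_q[osp(1|2)]$ operator of \cite{LIMA}, where $\delta$ is called
$\sqrt Q$, is the case
\begin{equation}
n=3,\qquad w=(q^{-1/2},1,-q^{1/2}),\qquad M={\rm diag}(-q^{-1},1,-q).
\end{equation}

Let $\cup_i$ insert two new sites $i,i+1$ in the state $|\omega\rangle$, and let
$\cap_i$ contract the sites $i,i+1$ with $\langle\tilde\omega|$. Then
$U_i=\cup_i\cap_i$. Writing $g_i$ for a matrix $g$ acting on site $i$, we have
\begin{equation}\label{zig}
\begin{gathered}
\cap_i\cup_i=\delta,\qquad \cap_i\cup_{i\pm1}=1,\qquad
\cap_1g_1\cup_2=\cap_2g_1\cup_1=g_1,\\
\cap_1g_1\cup_1=\tr(Mg),\qquad \cap_1g_2\cup_1=\tr(M^{-1}g).
\end{gathered}
\end{equation}
Reflecting the chain gives the same relations with $M$ and $M^{-1}$ exchanged.

We speak of the \emph{Hermitian regime} when $w_\sigma^*w_{\bar\sigma}=1$ for
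all $\sigma$. For the ${\cal U}_q[osp(1|2)]$ model this means $q<0$, and $q=-1$
gives the biquadratic chain. In this regime $\cap_i=\cup_i^\dagger$, and the
eigenvalues of $M$ are positive and invariant under inversion. If $\Lambda$ is
the largest of them, then $n\ge3$ gives
\begin{equation}\label{Lam}
\delta\ge\Lambda+\Lambda^{-1}+1,\qquad \tr(M^{\pm1}P)\ge\Lambda^{-1}
\end{equation}
for every non-zero orthogonal projector $P$.

\section{${\cal U}_q[osp(1|2)]$ Temperley-Lieb spin chain}

On the ordinary tensor product $V^{\otimes L}$ we consider
\begin{equation}
H=H_0+A_1+B_L,\qquad H_0=\sum_{i=1}^{L-1}U_i,
\end{equation}
with
\begin{equation}
A=\sum_{a=1}^d\alpha_aP_a,\qquad B=\sum_{b=1}^{d'}\beta_bQ_b .
\end{equation}
Here the $P_a$ are complementary idempotents of ranks $r_a\ge1$, and the $Q_b$
are complementary idempotents of ranks $s_b\ge1$. They need not be diagonal or
Hermitian. Non-diagonalizable fields are treated at the end of Section~3.2.
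We put
\begin{equation}
y_a=\tr(MP_a),\qquad y'_b=\tr(M^{-1}Q_b),
\end{equation}
so that $\sum_ay_a=\sum_by'_b=\delta$. We also need the Chebyshev numbers
\begin{equation}
N_{-1}=0,\qquad N_0=1,\qquad N_{j+1}=nN_j-N_{j-1}.
\end{equation}

\subsection{Link states}

Choose $k\ge1$ free sites and join the other sites in pairs by non-crossing
arcs, none of which passes over a free site. An arc covered by no other arc is
\emph{outer}. An outer arc is a \emph{left arc} if it lies to the left of all
free sites, and a \emph{right arc} if it lies to the right of all of them. Give
each left arc a colour $a$ and each right arc a colour $b$. Let $W_k$ be the
vector space with these coloured patterns $\ell$ as basis. Decorations of this
kind are familiar from the blob and contour algebras \cite{BLOB,CMPX}.

For $\chi\in V^{\otimes k}$, let $|\ell,\chi\rangle\in V^{\otimes L}$ be the
vector with $\chi$ on the free sites, $(P_a\otimes1)|\omega\rangle$ on a left
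arc of colour $a$, $(1\otimes Q_b)|\omega\rangle$ on a right arc of colour $b$,
and $|\omega\rangle$ on every other arc. The relations (\ref{zig}) give the
following rules.
\begin{enumerate}
\item $\cup_i$ inserts an arc. Whenever an uncoloured arc becomes a left or
right arc, it is replaced by the sum over its colours.
\item $\cap_i$ applied to the two ends of one arc removes it. The factor is
$y_a$, $y'_b$ or $\delta$ for a left, right or uncoloured arc.
\item $\cap_i$ applied to ends of two different arcs joins them and multiplies
their idempotents. Applied to an arc and a free site, it moves the free site to
the other end of the arc. An idempotent $P_a$ or $Q_b$ on that arc then acts on
the first or last factor of $\chi$, respectively.
\item $\cap_i$ applied to two free sites contracts two factors of $\chi$.
\item $A_1$ gives the factor $\alpha_a$ if site 1 lies on an arc of colour $a$.
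Otherwise it acts on the first factor of $\chi$. The same holds for $B_L$ at the
other end.
\end{enumerate}

For $k\ge3$ we define the block $H_k^{ab}$ on $W_k$ by computing the action of
$H$ with these rules, for $\chi\in P_aV\otimes V^{\otimes(k-2)}\otimes Q_bV$,
and replacing rule 4 by zero. Its entries are polynomials in
$\delta,y_c,y'_c,\alpha_c,\beta_c$. It has $m=(L-k)/2$ arcs, or
pseudo-particles.

One more block, $H_{\rm core}$, is needed. For odd $L$ it is the operator that
the rules define on $W_1\otimes V$. For even $L$ the rules define an operator on
$W_2\otimes V^{\otimes2}$, if we let $U_i$ act on two adjacent free sites by
$\chi\mapsto U\chi$. This space is redundant. Take a pattern without free sites
and with $p$ outer arcs. For some $1\le j<p$, give left colours to the first $j$
outer arcs and right colours to the others. The resulting vector can be written
as $|\ell,\chi\rangle$ in two ways, by declaring free the ends of the $j$-th or
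of the $(j+1)$-th outer arc. Let $\cal N$ be the span of the differences of
these pairs of elements of $W_2\otimes V^{\otimes2}$.

These differences are linearly independent. Indeed, in a linear relation for a
fixed uncoloured pattern, take the smallest $j$ that occurs. The terms in which
the $j$-th arc is free come from this $j$ only, and they are independent because
the vectors $(P_a\otimes1)|\omega\rangle$ are. We shall see that $\cal N$ is
invariant, and $H_{\rm core}$ is the operator induced on the quotient by
$\cal N$.

\subsection{Spectral multiplicities}

Let ${\cal F}_k$ be the span of the vectors $|\ell,\chi\rangle$ with at most $k$
free sites. By the rules it is invariant under $H$, and
${\cal F}_L=V^{\otimes L}$. For $k\ge3$ put
\begin{equation}\label{Mk}
{\cal M}_k^{ab}=\big(P_aV\otimes V^{\otimes(k-2)}\otimes Q_bV\big)\Big/
\sum_{j=1}^{k-1}(P_a)_1(Q_b)_k\cup_jV^{\otimes(k-2)} .
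\end{equation}
If $\chi$ lies in the $j$-th term of the denominator, two free sites of
$|\ell,\chi\rangle$ are joined by an arc, so this vector lies in
${\cal F}_{k-2}$. We thus have surjections
\begin{equation}\label{surj}
\bigoplus_{a,b}W_k\otimes{\cal M}_k^{ab}\longrightarrow
{\cal F}_k/{\cal F}_{k-2},
\end{equation}
which intertwine $\bigoplus H_k^{ab}\otimes1$ with $H$. In the same way the core
space maps onto ${\cal F}_1$ or ${\cal F}_2$. We show by counting that all these
maps are bijective for generic idempotents.

First let $P_a$ and $Q_b$ be coordinate projectors, on sets of letters $S\ni1$
and $S'\ni n$. The relations (\ref{Mk}) express any word containing the adjacent
letters $1,n$ through lexicographically larger words. So ${\cal M}_k^{ab}$ is
spanned by the words that begin in $S$, end in $S'$ and avoid this pair. There
are $N_j$ words of length $j$ avoiding the pair. Inclusion and exclusion on the
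first and last pairs of letters then gives the number of spanning words,
\begin{equation}\label{D}
D_k^{ab}=r_as_bN_{k-2}-(r_a+s_b)N_{k-3}+N_{k-4}.
\end{equation}
It is positive, since the word $1,2,\dots,2,n$ is allowed. The systems of
idempotents with given ranks form an orbit of $GL_n\times GL_n$, hence an
irreducible variety. The condition $\dim{\cal M}_k^{ab}\le D_k^{ab}$ is Zariski
open and non-empty on it. For generic idempotents it therefore holds for all
$a,b$ and all $k\le L$.

Next let $u$ count sites, and define the power series
\begin{equation}
z=u(1+z^2),\qquad G=\frac1{1-duz},\qquad G'=\frac1{1-d'uz}.
\end{equation}
An outer arc with its interior has generating function $uz$, and $G,G'$ count
sequences of left and right arcs. Hence $\dim W_k$ has generating function
$uz^{k-1}GG'$, and $\dim{\cal N}$ has $(G-1)(G'-1)$. From (\ref{D}) and
$\sum_jN_jz^j=(1-nz+z^2)^{-1}$ we get
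\begin{equation}
n^2z+\sum_{k\ge3}\sum_{a,b}D_k^{ab}z^{k-1}
=\frac{z(n-dz)(n-d'z)}{1-nz+z^2}.
\end{equation}
Now $1-nz+z^2=z(1-nu)/u$ and $u(n-dz)G=1-(1-nu)G$, and similarly for $G'$. It
follows that
\begin{equation}
uGG'\Big(n+n^2z+\sum_{k\ge3}\sum_{a,b}D_k^{ab}z^{k-1}\Big)-(G-1)(G'-1)
=\frac{nu}{1-nu}.
\end{equation}
The coefficient of $u^L$ says that our upper bounds for the dimensions of the
layers add up to exactly $n^L$.

For generic idempotents all the surjections are therefore bijections, and
$\dim{\cal M}_k^{ab}=D_k^{ab}$. In particular $\cal N$ is the kernel of an
intertwining map, so it is invariant. Since $\cal N$ has constant dimension, its
invariance extends to all idempotents by continuity, and so does the
factorization of the characteristic polynomial. We have proved the following.

\begin{theorem}
For all $w_\sigma$, all fields $A,B$ as above and all $L\ge3$,
\begin{equation}\label{fact}
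\det(E-H)=\det(E-H_{\rm core})
\prod_{\substack{3\le k\le L\\ k\equiv L\ (2)}}\ \prod_{a,b}
\det\big(E-H_k^{ab}\big)^{D_k^{ab}} .
\end{equation}
\end{theorem}

No restriction on $q$ is needed, and roots of unity are included. By
semicontinuity, $\dim{\cal M}_k^{ab}\ge D_k^{ab}$ for all idempotents, with
equality for the coordinate projectors used above.

For non-diagonalizable fields, start from $d=d'=n$ and decorate the arcs with
the powers $A^j$ and $B^j$, $0\le j<n$, in place of colours. For distinct
eigenvalues this is a change of basis in $W_k$. The entries of $H_k^{ab}$ become
polynomials in $\alpha_a$, $\beta_b$ and the entries of $A$ and $B$. Thus
(\ref{fact}) holds for all matrices $A,B$, with $r_a=s_b=1$, the eigenvalues
repeated according to algebraic multiplicity, and the first factor defined by
continuity.

\subsection{Integrable boundaries}

For $d=d'=2$ the spaces $W_k$ are standard modules of the two-boundary algebra
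\cite{GN}, and (\ref{D}) reduces to the amplitudes of \cite{JS}. For $n=3$ we
have $N_j=F_{2j+2}$, where $F_j$ are the Fibonacci numbers, and
\begin{equation}
D_k^{ab}=F_{2(k+r_a+s_b-4)},\qquad r_a,s_b\in\{1,2\}.
\end{equation}
So each of the 36 diagonal boundaries of \cite{LIMA} has four blocks for every
$k\ge3$, with multiplicities $F_{2k-4}$, $F_{2k-2}$, $F_{2k-2}$ and $F_{2k}$. A
generic pair of fields has nine blocks instead, each with multiplicity
$F_{2k-4}$.

\section{Coordinate Bethe ansatz}

\subsection{One-particle state}

The block $H_L^{ab}$ is the number $\alpha_a+\beta_b$. For $L\ge5$ consider the
next block, $H_{L-2}^{ab}$. Put $\tilde\alpha_c=\alpha_c-\alpha_a$,
$\tilde\beta_c=\beta_c-\beta_b$ and $\tilde H=H_{L-2}^{ab}-\alpha_a-\beta_b$.
Let $|i\rangle$ be the state with an arc on the sites $i,i+1$, summed over
colours when $i=1$ or $i=L-1$. A basis consists of these states, the coloured
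states $|1,c\rangle$ with $c\ne a$, and the states $|L-1,c\rangle$ with
$c\ne b$. The rules give
\begin{equation}
\begin{aligned}
\tilde H|i\rangle&=\delta|i\rangle+|i-1\rangle+|i+1\rangle,\qquad 1<i<L-1,\\
\tilde H|1\rangle&=\delta|1\rangle+|2\rangle
 +\sum_{c\ne a}\tilde\alpha_c|1,c\rangle,\\
\tilde H|1,c\rangle&=\tilde\alpha_c|1,c\rangle+y_c|1\rangle ,
\end{aligned}
\end{equation}
and the mirror equations at the right end.

Write the energy as $E=\alpha_a+\beta_b+e$ with $e=\delta+\xi+\xi^{-1}$.
Eliminating the coloured states adds the terms
\begin{equation}
\Sigma_l=\sum_{c\ne a}\frac{y_c\tilde\alpha_c}{e-\tilde\alpha_c},\qquad
\Sigma_r=\sum_{c\ne b}\frac{y'_c\tilde\beta_c}{e-\tilde\beta_c}
\end{equation}
to the first and last diagonal entries of a tridiagonal matrix. Expanding its
determinant, we find
\begin{equation}\label{one}
\begin{aligned}
\det(e-\tilde H)={}&\prod_{c\ne a}(e-\tilde\alpha_c)
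\prod_{c\ne b}(e-\tilde\beta_c)\\
&\times\frac{\xi^L(1-\xi^{-1}\Sigma_l)(1-\xi^{-1}\Sigma_r)
-\xi^{-L}(1-\xi\Sigma_l)(1-\xi\Sigma_r)}{\xi-\xi^{-1}} .
\end{aligned}
\end{equation}
The corresponding Bethe equation is
\begin{equation}
\xi^{2L}=\frac{1-\xi\Sigma_l}{1-\xi^{-1}\Sigma_l}\,
\frac{1-\xi\Sigma_r}{1-\xi^{-1}\Sigma_r}.
\end{equation}
When each sum has a single pole, these are the boundary factors of
\cite{RIBEIRO,LIMA}.

\subsection{Energy gap}

From now on we work in the Hermitian regime, with Hermitian fields. We subtract
constants and order the eigenvalues so that
\begin{equation}
0=\alpha_1<\dots<\alpha_d,\qquad 0=\beta_1<\dots<\beta_{d'} .
\end{equation}
Let $T$ be the real symmetric matrix with one index $i$ for each bond, one index
$c$ for each left colour $c\ge2$, and one index $c'$ for each right colour
$c\ge2$. Up to symmetry its non-zero entries are
\begin{equation}
\begin{gathered}
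T_{ii}=\delta,\qquad T_{i,i+1}=1,\qquad T_{cc}=\alpha_c,\qquad
T_{c,1}=\sqrt{\alpha_cy_c},\\
T_{c'c'}=\beta_c,\qquad T_{c',L-1}=\sqrt{\beta_cy'_c}.
\end{gathered}
\end{equation}
For $L\ge5$ a rescaling of the basis turns $H_{L-2}^{11}$ into $T$. Let
$\lambda$ be the lowest eigenvalue of $T$. The graph of $T$ is a tree, so after
a change of signs the Perron-Frobenius theorem applies. Thus $\lambda$ is
simple, its eigenvector has no zero component, and $\lambda<\alpha_c,\beta_c$
for $c\ge2$.

We first check that $\lambda>0$ for $L\ge5$. Eliminating the colour indices from
$T$ leaves a tridiagonal matrix with diagonal
$(y_1,\delta,\dots,\delta,y'_1)$ and off-diagonal entries $1$. By (\ref{Lam})
its pivots obey
\begin{equation}
\begin{gathered}
p_1\ge\Lambda^{-1},\qquad p_2\ge1+\Lambda^{-1},\qquad
p_i\ge\Lambda+\Lambda^{-1}\quad(3\le i\le L-2),\\
p_{L-1}\ge\Lambda^{-1}-(\Lambda+\Lambda^{-1})^{-1}>0 .
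\end{gathered}
\end{equation}
The margins do not depend on $L$. The same estimates therefore show that
$T-\kappa>0$ for some $\kappa>0$ independent of $L$.

To compare $\lambda$ with all other blocks we square the Hamiltonian, as in
Knabe's method \cite{KNABE}, and keep all overlapping terms exactly. For a state
$\psi$ with $L\ge2$ define
\begin{equation}
v_i=\cap_i\psi,\qquad v_c=\sqrt{\alpha_c/y_c}\,\cap_1(P_c)_1\psi,\qquad
\tau_c=\|(P_c)_1\psi\|^2-\frac{\|v_c\|^2}{\alpha_c},
\end{equation}
and similarly $v_{c'},\tau_{c'}$ at the right end. Since
$y_c^{-1/2}(P_c)_1\cup_1$ is an isometry, $\tau_c\ge0$. With $\mu,\nu$ running
over all indices of $T$,
\begin{equation}\label{H1}
\langle\psi,H\psi\rangle=\sum_\mu\|v_\mu\|^2
+\sum_{c\ge2}\alpha_c\tau_c+\sum_{c\ge2}\beta_c\tau_{c'} .
\end{equation}
The overlapping terms of $H^2$ are evaluated by
$U_iU_{i+1}=\cup_i\cap_{i+1}$ and
\begin{equation}
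\|A_1\psi\|^2=\sum_{c\ge2}\big(\alpha_c\|v_c\|^2+\alpha_c^2\tau_c\big),\qquad
\langle A_1\psi,U_1\psi\rangle=\sum_{c\ge2}\sqrt{\alpha_cy_c}\,
\langle v_c,v_1\rangle .
\end{equation}
This gives
\begin{equation}\label{H2}
\begin{aligned}
\langle\psi,(H^2-\lambda H)\psi\rangle={}&
\sum_{\mu,\nu}(T-\lambda)_{\mu\nu}\langle v_\mu,v_\nu\rangle+R\\
&+\sum_{c\ge2}\alpha_c(\alpha_c-\lambda)\tau_c
+\sum_{c\ge2}\beta_c(\beta_c-\lambda)\tau_{c'} ,
\end{aligned}
\end{equation}
where $R$ collects the products of two terms of $H$ acting on disjoint sites.
Each such product is a non-negative operator. All terms in (\ref{H2}) are thus
non-negative, and $H$ has no eigenvalue between $0$ and $\lambda$. For $L\ge5$,
Theorem~1 shows that both $0$ and $\lambda$ are eigenvalues.

It remains to find their degeneracies. The kernel of $H$ is the orthogonal
complement of the relations in (\ref{Mk}) for $k=L$, $a=b=1$, so it has
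dimension $\dim{\cal M}_L^{11}$. Rotate $A$ and $B$ continuously by unitary
matrices. The gap stays positive, so this dimension is constant. Evaluating it
on coordinate projectors gives $D_L^{11}$.

Finally, if $H\psi=\lambda\psi$, every term in (\ref{H2}) vanishes. Then
$v_\mu=\phi_\mu\chi$, where $\phi$ is the lowest eigenvector of $T$ and
$\chi\in V^{\otimes(L-2)}$. By (\ref{H1}) the map $\psi\mapsto\chi$ is
injective. The condition $R=0$ says that $U_3,\dots,U_{L-1}$ and $B_L$
annihilate $\cup_1\chi$, and that $A_1$ annihilates $\cup_{L-1}\chi$. So $\chi$
is a ground state of the chain with $L-2$ sites. For $L\ge7$ this bounds the
degeneracy of $\lambda$ by $D_{L-2}^{11}$, and Theorem~1 gives the opposite
bound.

\begin{theorem}
In the Hermitian regime, for any Hermitian fields and $L\ge5$, the ground level
is $0$ with degeneracy $D_L^{11}$. The first excited level is the smallest root
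$e=\lambda$ of (\ref{one}) with $a=b=1$, and it is bounded away from zero
uniformly in $L$. For $L\ge7$ its degeneracy is $D_{L-2}^{11}$.
\end{theorem}

For $A=B=0$ and any $L\ge2$ we have $\lambda=\delta-2\cos(\pi/L)$, in agreement
with \cite{KOMA,FN}. In particular the non-zero eigenvalues of $H_0$ exceed
\begin{equation}
\gamma=\delta-2>0 .
\end{equation}

\section{Nested Bethe ansatz}

Let $K_L=\ker H_0$, and let $f$ be the orthogonal (Jones-Wenzl) projector onto
it \cite{WENZL}. A weak field $A$ splits this level according to the eigenvalues
of
\begin{equation}
X_L(A)=fA_1f\big|_{K_L}.
\end{equation}
We now diagonalize this operator for any number $d$ of boundary eigenvalues.

\subsection{$m$-particle state}

Put $\delta=2\cosh\eta$ with $\eta>0$, and
$\Delta_j=\sinh((j+1)\eta)/\sinh\eta$. Define
\begin{equation}\label{iota}
\iota_L=\sum_{i=1}^{L-1}(-1)^{i-1}\frac{\Delta_{L-1-i}}{\Delta_{L-1}}\cup_i .
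\end{equation}
For $\chi\in K_{L-2}$, the recursion
$\Delta_{j+1}+\Delta_{j-1}=\delta\Delta_j$ gives $\cap_1\iota_L\chi=\chi$ and
$\cap_i\iota_L\chi=0$ for $i\ge2$. Hence $\cap_1$ maps $V\otimes K_{L-1}$ onto
$K_{L-2}$ with kernel $K_L$, and $\dim K_L=N_L$. Since $f\cup_i=0$, we also
obtain the standard formula
\begin{equation}\label{JW}
f=1-\iota_L\cap_1\qquad\mbox{on }V\otimes K_{L-1}.
\end{equation}

Let $h$ be an invertible matrix and $\psi=h_1^{-1}\iota_L\chi$. Then
$\psi\in V\otimes K_{L-1}$, $fh_1\psi=0$ and $\chi=\cap_1h_1\psi$. To compute
$\cap_1\psi$, note that it lies in $K_{L-2}$. The terms $i\ge3$ of (\ref{iota})
are orthogonal to this space, and the other two are given by (\ref{zig}). Thus
\begin{equation}
\cap_1\psi=\frac{\Delta_{L-2}}{\Delta_{L-1}}\,X_{L-2}(h')\chi,\qquad
h'=\tr(Mh^{-1})-\frac{\Delta_{L-3}}{\Delta_{L-2}}\,h^{-1}.
\end{equation}
So $\chi\mapsto\psi$ embeds $\ker X_{L-2}(h')$ into $\ker X_L(h)$.

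We iterate this step, starting from $h=A-x$. The successive fields
$h^{(j)}=\sum_ah_a^{(j)}P_a$ obey
\begin{equation}\label{rec}
h^{(1)}_a=\alpha_a-x,\qquad
h^{(j+1)}_a=\sum_b\frac{y_b}{h^{(j)}_b}-\frac{\rho_j}{h^{(j)}_a},\qquad
\rho_j=\frac{\Delta_{L-2j-1}}{\Delta_{L-2j}} .
\end{equation}
Suppose that $h^{(1)},\dots,h^{(m)}$ are invertible and $h_a^{(m+1)}=0$, and put
$k=L-2m$. Then every $\chi\in K_k$ with $(P_a)_1\chi=\chi$ gives an eigenvector
\begin{equation}\label{vec}
\Xi\chi=(h^{(1)})_1^{-1}\iota_L\,(h^{(2)})_1^{-1}\iota_{L-2}\cdots
(h^{(m)})_1^{-1}\iota_{k+2}\,\chi
\end{equation}
of $X_L(A)$ with eigenvalue $x$. For $k\ge1$ these $\chi$ form the kernel of
$\cap_1:P_aV\otimes K_{k-1}\to K_{k-2}$, whose dimension is at least
\begin{equation}\label{mu}
\mu_k^a=r_aN_{k-1}-N_{k-2}.
\end{equation}
For $k=0$ we have $\rho_m=0$, all $h_a^{(m+1)}$ coincide, and there is one
vector.

The recursion takes a more familiar form if we write
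\[
h_a^{(j)}=\kappa_j\,\frac{\alpha_a-x_j}{\alpha_a-x_{j-1}},
\]
where $x_1=x$ and the first field corresponds to $x_0=\infty$. Then
\[
\kappa_jh_a^{(j+1)}=\delta-\rho_j+(x_j-x_{j-1})
\Big(\sum_b\frac{y_b}{\alpha_b-x_j}-\frac{\rho_j}{\alpha_a-x_j}\Big).
\]
As a function of $\alpha_a$ this has its pole at $x_j$. Calling its zero
$x_{j+1}$, we obtain the Bethe equations
\begin{equation}\label{BAE}
\frac{\Delta_{L-2j-1}}{x_{j+1}-x_j}+\frac{\Delta_{L-2j+1}}{x_{j-1}-x_j}
=\Delta_{L-2j}\sum_{b=1}^d\frac{y_b}{\alpha_b-x_j},\qquad j=1,\dots,m,
\end{equation}
with $x_0=\infty$ and $x_{m+1}=\alpha_a$. The coefficients on the two sides have
the same sum. The equations are therefore covariant under M\"obius
transformations, which gives a meaning to roots at infinity. We count only
solutions in which no term is singular.

To count them, put $g_a^{(j)}=(-1)^jh_a^{(j)}$, so that
\begin{equation}\label{herg}
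g_a^{(j+1)}=-\sum_b\frac{y_b-\rho_j\delta_{ab}}{g_b^{(j)}} .
\end{equation}
By (\ref{Lam}) we have $\rho_j<e^{-\eta}<\Lambda^{-1}\le y_b$. All the
numerators in (\ref{herg}) are thus positive.

Call an open interval of real $x$ an \emph{interval of level $j$} if three
conditions hold on it: the earlier fields are invertible, each $g_a^{(j)}$
increases continuously from $-\infty$ to $+\infty$, and no two of the
$g_a^{(j)}$ are ever equal. The real line has level 1. In an interval of level
$j$ each $g_a^{(j)}$ has one zero. These $d$ zeros are distinct and bound $d-1$
subintervals. By (\ref{herg}), each $g_a^{(j+1)}$ increases from $-\infty$ to
$+\infty$ on each subinterval, and
\[
g_a^{(j+1)}-g_b^{(j+1)}=\rho_j\big(1/g_a^{(j)}-1/g_b^{(j)}\big)\ne0
\qquad(a\ne b,\ \rho_j\ne0).
\]
So the subintervals have level $j+1$. The exception is the last step for even
$L$, where the functions coincide and have one common zero in each subinterval.

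We obtain $(d-1)^m$ roots for each $m<L/2$ and each $a$, and $(d-1)^{L/2}$
further roots for even $L$. By construction all these roots are distinct.
Moreover $\sum_a\mu_k^a=N_k-(d-1)N_{k-2}$, so the sum
\begin{equation}
\sum_{0\le m<L/2}(d-1)^m\sum_a\mu_{L-2m}^a+
\begin{cases}(d-1)^{L/2},&L\mbox{ even},\\ 0,&L\mbox{ odd},\end{cases}
\end{equation}
telescopes to $N_L=\dim K_L$. Hence the bounds (\ref{mu}) are equalities, and
there are no other eigenvalues or solutions.

\begin{theorem}
For each $m<L/2$ and each $a$, the equations (\ref{BAE}) have exactly $(d-1)^m$
solutions. In each of them $x_1$ is real and is an eigenvalue of $X_L(A)$ with
multiplicity $\mu^a_{L-2m}$. For even $L$, the equations with $m=L/2$ give
$(d-1)^{L/2}$ further simple eigenvalues. All these eigenvalues are distinct,
and the vectors (\ref{vec}) span $K_L$.
\end{theorem}

For example, when $L=2$ the eigenvalues are the $\alpha_a$, with multiplicities
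$nr_a-1$, and the $d-1$ zeros of $\sum_by_b/(\alpha_b-x)$.

\subsection{Finite fields}

Let $Z=A_1+B_L\ge0$ and $H(t)=H_0+tZ$. Its eigenvalues are
$E_1\le E_2\le\cdots$, and those of $fZf$ on $K_L$ are
$\epsilon_1\le\dots\le\epsilon_{N_L}$. Assume $0<t\|Z\|<\gamma$. The min-max
principle gives $E_i\le t\epsilon_i<\gamma$ for $i\le N_L$, while
$H(t)\ge H_0$ gives $E_{N_L+1}>\gamma$.

For a lower bound put $\zeta=t\|Z\|$, $\epsilon=t\epsilon_i$ and
$\kappa=\gamma\epsilon/(\gamma+\zeta+\epsilon)$. Let $\psi=\psi_0+\psi_\perp$,
where $\psi_\perp\perp K_L$ and $\psi_0\in K_L$ is orthogonal to the first $i-1$
eigenvectors of $fZf$. We have
\[
\sqrt\epsilon\,\|\psi_0\|\le\|(tZ)^{1/2}\psi\|+\sqrt\zeta\,\|\psi_\perp\| .
\]
The Cauchy-Schwarz inequality then yields
\begin{equation}
\begin{aligned}
\langle\psi,(H(t)-\kappa)\psi\rangle
&\ge\|(tZ)^{1/2}\psi\|^2+(\gamma-\kappa)\|\psi_\perp\|^2-\kappa\|\psi_0\|^2\\
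&\ge\Big(\frac{(\gamma-\kappa)\epsilon}{\gamma-\kappa+\zeta}-\kappa\Big)
\|\psi_0\|^2=\frac{\kappa^2\|\psi_0\|^2}{\gamma-\kappa+\zeta}\ge0 .
\end{aligned}
\end{equation}
These $\psi$ form a subspace of codimension $i-1$, so $E_i\ge\kappa$. Note also
that $\epsilon\le\zeta$.

For $B=0$ the multiplicities of Theorem~3 persist at finite $t$. To see this,
take a root $x$ with $k\ge1$ and a polynomial $p$. The operator
$\Xi^\dagger p(H(t))\Xi$ is a combination of products of $\cup_i$, $\cap_i$ and
$(P_c)_1$. Apply it to one of the vectors $\chi$ in (\ref{vec}), using the rules
of Section~3.1. Rule 4 gives zero and $(P_c)_1\chi=\delta_{ca}\chi$, so the
result is $\chi$ times a number independent of $\chi$. Every spectral projector
of $H(t)$ therefore compresses to a scalar on the eigenspace of $x$.

As $t\to0$, the $\mu_k^a$ levels with $E/t\to x$ have a total projector that
tends to the projector on this eigenspace \cite[Chapter II]{KATO}. One of them
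thus has a non-zero compression, and hence multiplicity at least $\mu_k^a$. So
these levels coincide. The levels are analytic algebraic functions of real $t$,
so the coincidence persists, and distinct branches meet only finitely often.

\begin{theorem}
If $0<t\|Z\|<\gamma$, then $H(t)$ has exactly $N_L$ eigenvalues below $\gamma$,
counted with multiplicity, and
\begin{equation}
\frac{t\epsilon_i}{1+2t\|Z\|/\gamma}\le E_i\le t\epsilon_i,\qquad
i=1,\dots,N_L .
\end{equation}
For $B=0$ the $\epsilon_i$ are the roots of Theorem~3. In that case, for all but
finitely many such $t$, the levels $E_i$ have exactly the multiplicities given
there.
\end{theorem}

For $B=0$ and generic such $t$, an integrable field with $d=2$ thus produces
$L+1$ distinct levels inside the gap. A field with $d=3$ produces
$2^{L/2+2}-3$ for even $L$ and $3(2^{(L+1)/2}-1)$ for odd $L$.

\subsection{Two boundaries and the thermodynamic limit}

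The same equations control two fields. Let $L\ge4$, $j=\lfloor L/2\rfloor$ and
$\psi\in K_L$. By (\ref{JW}), $X_L(A)\psi$ differs from
$(X_j(A)\otimes1)\psi$ by $(\iota_j-\iota_L)\cap_1A_1\psi$. Since
\[
\Delta_{L-1-i}/\Delta_{L-1}=e^{-i\eta}+O(e^{(i-2L)\eta}),
\]
this difference has norm $O(e^{-j\eta})\|A\|\|\psi\|$. The same holds at the
right end. An eigenvector of $fZf$ is therefore an approximate eigenvector of
the sum of the two half-chain operators, which is Hermitian on
$K_j\otimes K_{L-j}$. Thus each $\epsilon_i$ is exponentially close to the sum
of a left root and a right root.

Suppose now that $d\ge3$. Replace every $\rho_j$ in (\ref{rec}) by its limit
$e^{-\eta}$ as $L\to\infty$. The numerators in (\ref{herg}) stay positive, so the
construction of intervals continues through all levels. Each interval contains
the closures of at least two disjoint intervals of the next level. Along any
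infinite nested sequence, the left endpoints converge to a point lying in all
its intervals. Different sequences give different points. The endpoints
therefore have an uncountable closure.

Each endpoint is a sign change of some $h_a^{(m+1)}$, so it is a limit of roots
$x$ of Theorem~3 with $m$ fixed and $L\to\infty$. For these roots choose
$\chi\ne0$ in (\ref{vec}) which is also annihilated by $B$ on its last site.
This is possible because $\dim{\cal M}_k^{a1}\ge D_k^{a1}>0$. The $m$ factors
$(h^{(j)})_1^{-1}\iota$ of $\Xi$, and their left inverses $\cap_1h_1^{(j)}$, are
bounded uniformly in $L$. The field $B$ on the last site commutes with each
factor, except for the last term of (\ref{iota}), whose coefficient tends to
zero. Hence $\|B_L\Xi\chi\|/\|\Xi\chi\|\to0$, and $x$ approaches the spectrum of
$fZf$. The union over $L$ of these spectra thus has an uncountable closure.

To pass to finite fields we use the scarcity theorem for countable spectra
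\cite[Chapter 7]{AUPETIT}, \cite{LRRS}. It states that if $Y(t)$ is a holomorphic
function from a domain of $\mathbb C$ to a Banach algebra, then either $Y(t)$ has
countable spectrum for every $t$, or the set of $t$ for which it does has
logarithmic capacity zero.

The norm $\|Z\|=\alpha_d+\beta_{d'}$ does not depend on $L$. For complex $t$ with
$|t|\|Z\|<\gamma/2$, let $\Pi(t)$ be the Riesz projector of $H(t)$ for the circle
$|E|=\gamma/2$. The Neumann series of the resolvent converges on this circle
uniformly in $L$. Since $H_0\Pi(0)=0$,
\begin{equation}
Y(t)=\bigoplus_{L\ge2}t^{-1}H(t)\Pi(t)
\end{equation}
is a holomorphic family of bounded operators, including at $t=0$. There
$Y(0)=\bigoplus fZf$, whose spectrum is uncountable. For $t>0$ the operator
$Y(t)$ is Hermitian, and its spectrum is the closure of the set consisting of $0$
and the numbers $E_i/t$, for $i\le N_L$ and all $L$. That set is countable, and
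any other point of its closure is a limit with $L\to\infty$. We conclude as
follows.

\begin{theorem}
For $L\ge4$, each $\epsilon_i$ lies within $C\|Z\|e^{-\eta L/2}$ of $x+x'$, where
$C$ depends only on $\delta$, and $x$ and $x'$ are roots of Theorem~3 for the
data $(\alpha_a,y_a,\lfloor L/2\rfloor)$ and $(\beta_b,y'_b,\lceil L/2\rceil)$.

If $A$ or $B$ has at least three distinct eigenvalues, then for all
$0<t<\gamma/(2\|Z\|)$ outside a set of logarithmic capacity zero, the eigenvalues
of $H(t)$ in $[0,\gamma/2)$ have uncountably many limit points as $L\to\infty$.
\end{theorem}

In particular, the last statement holds for almost every $t$ in that range.

\section{Conclusion}

We have extended the spectral analysis of the ${\cal U}_q[osp(1|2)]$
Temperley-Lieb chain from diagonal integrable boundaries to arbitrary boundary
fields. The block multiplicities and the one-particle Bethe equation hold for
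every $q$. In the Hermitian regime we have also found the exact gap, the
degeneracies of the two lowest levels, and a complete nested Bethe ansatz for the
splitting of the bulk ground level.

Several questions remain. When a field has three or more eigenvalues, we have no
exact finite-field Bethe equations for the core or for blocks with two or more
pseudo-particles. The equations (\ref{BAE}) are exact for $X_L(A)$ and give the
levels of $H(t)$ only within the bounds of Theorem~4. The multiplicity of an
individual level is the sum of its multiplicities in the factors of
(\ref{fact}), and we have settled the possible coincidences only for the levels
of Theorems 2 and 4. Finally, we do not know whether the exceptional set in
Theorem~5 is empty.

\begin{thebibliography}{99}
\bibitem{SKLYANIN} E.K. Sklyanin, J. Phys. A 21 (1988) 2375.
\bibitem{AKR} J. Avan, P.P. Kulish and G. Rollet, Theor. Math. Phys. 169 (2011)
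1530.
\bibitem{RIBEIRO} G.A.P. Ribeiro and A. Lima-Santos, \emph{Bethe ansatz for the
Temperley-Lieb spin-chain with integrable open boundaries}, arXiv:1210.7235.
\bibitem{LIMA} A. Lima-Santos, \emph{On the ${\cal U}_q[osp(1|2)]$
Temperley-Lieb model}, arXiv:1511.08509.
\bibitem{READ} N. Read and H. Saleur, Nucl. Phys. B 777 (2007) 263.
\bibitem{KLUMPER} B. Aufgebauer and A. Kl\"umper, J. Stat. Mech. (2010) P05018.
\bibitem{NEPO} R.I. Nepomechie and R.A. Pimenta, \emph{Universal Bethe ansatz
solution for the Temperley-Lieb spin chain}, arXiv:1601.04378.
\bibitem{BLOB} P. Martin and H. Saleur, Lett. Math. Phys. 30 (1994) 189.
\bibitem{GN} J. de Gier and A. Nichols, J. Algebra 321 (2009) 1132.
\bibitem{GP} J. de Gier and P. Pyatov, \emph{Bethe Ansatz for the Temperley-Lieb
loop model with open boundaries}, arXiv:hep-th/0312235.
\bibitem{CGJS} D. Chernyak, A.M. Gainutdinov, J.L. Jacobsen and H. Saleur,
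SIGMA 19 (2023) 046.
\bibitem{JS} J.L. Jacobsen and H. Saleur, \emph{Combinatorial aspects of
boundary loop models}, arXiv:0709.0812.
\bibitem{HAN} Y. Han, X. Chen and E. Lake, \emph{Exponentially slow
thermalization and the robustness of Hilbert space fragmentation},
arXiv:2401.11294.
\bibitem{KOMA} T. Koma and B. Nachtergaele, Lett. Math. Phys. 40 (1997) 1.
\bibitem{FN} R. Ferydouni and B. Nachtergaele, \emph{On the spectrum of some
Temperley-Lieb spin chains}, arXiv:2609.38074.
\bibitem{CMPX} A. Cox, P. Martin, A. Parker and C. Xi, \emph{Representation
theory of towers of recollement: theory, notes, and examples},
arXiv:math/0411395.
\bibitem{KNABE} S. Knabe, J. Stat. Phys. 52 (1988) 627.
\bibitem{WENZL} H. Wenzl, C. R. Math. Rep. Acad. Sci. Canada 9 (1987) 5.
\bibitem{KATO} T. Kato, \emph{Perturbation Theory for Linear Operators},
Springer, 1966.
\bibitem{AUPETIT} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, 1991.
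\bibitem{LRRS} N. Levenberg, T.J. Ransford, J. Rostand and Z. S\l odkowski,
\emph{Countability via capacity}, Math. Z. 242 (2002) 399.
\end{thebibliography}

\end{document}
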